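\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathds{1}}
\newcommand{\act}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ra}{\mathrm{ra}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
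\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\title[Braided module categories]{Nondegeneracy and classification of\\ braided module categories}
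\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walton and Yadav proved that an exact indecomposable braided module category over a braided finite tensor category $\cC$ is nondegenerate precisely when it is factorizable. We extend this to a full module version of Shimizu's theorem, and show that these conditions hold only for the regular module category over a nondegenerate $\cC$. We also prove a factorization theorem for every exact indecomposable braided module category, relative to its tensor category of braided endofunctors, and we classify these module categories over an arbitrary $\cC$ in any characteristic. In characteristic zero, we extend the invertibility of the Johnson-Freyd--Reutter $S$-matrix to the non-semisimple case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Braided module categories \cite{Enr07,Bro13} give representations of braid groups of type $B$, in the way that braided tensor categories give representations of braid groups of type $A$. They govern quantum symmetric pairs \cite{Kol20}, marked points in quantum character varieties \cite{BZBJ18}, and extensions of braided tensor categories \cite{DN21,JFR24}. Walton and Yadav \cite{WY} began a theory of nondegeneracy for these structures. The aim of this article is to complete that theory, and to describe what replaces it in the degenerate case.

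\smallskip

We work over an algebraically closed field $\kk$ of any characteristic. We fix a braided finite tensor category $(\cC,c)$ with symmetric (M\"uger) center $\cS$, and all module categories are finite. The model for the theory is the following result.

\medskip
\noindent\textbf{Shimizu's Theorem} \cite[Theorem~1.1]{Shi19}. The category $\cC$ is nondegenerate if and only if it is factorizable, if and only if it is weakly factorizable, if and only if $\cS\simeq\Vect$. \qed
\medskip

Now take a braided $\cC$-module category $(\cM,\act,e)$. Its braiding gives an algebra morphism
\[
\textstyle \theta_\cM\colon\; L:=\int^{X\in\cC}X^*\otimes X\;\longrightarrow\; E_\cM:=\int_{M\in\cM}\iHom(M,M).
\]
It also gives a functor $G_\cM\colon \cD_\cM\boxtimes\cM\to\cE_\cC(\cM)$, where $\cD_\cM$ is the category of right exact module endofunctors of $\cM$, and $\cE_\cC(\cM)$ is the reflective center of \cite{LWY}. In the terminology of \cite{WY}:
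\begin{itemize}
\item $\cM$ is \emph{nondegenerate} if $\theta_\cM$ is invertible;
\item $\cM$ is \emph{factorizable} if $G_\cM$ is an equivalence;
\item $\cM$ is \emph{weakly factorizable} if $\Omega_\cM:=\Hom_\cC(\one,\theta_\cM)$ is bijective;
\item $\cM$ has \emph{trivial symmetric center} if $\cZ_2(\cM):=\{X\in\cC\mid e_{X,-}=\id\}$ is equivalent to $\Vect$.
\end{itemize}
The main theorem of \cite{WY} (Theorem~5.12) says that the first two conditions are equivalent when $\cM$ is exact and indecomposable. It is also shown there that they imply the third, and that the third implies the fourth. Question~5.23 of \cite{WY} asks about the converses.

\smallskip

It turns out that the first converse always holds, while the second can fail [Example~\ref{ex:sharp}]. The category that should play the role of the symmetric center is the following one.

\begin{definition}[Definition~\ref{def:T}]
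The \emph{braided dual} of $\cM$ is the category $\cT_\cM$ of braided module endofunctors of $\cM$.
\end{definition}

For the regular module category $\cC_\reg$, the braided dual is $\cS$. Our first result is Shimizu's Theorem for module categories, together with a determination of all cases in which it applies.

\begin{theorem}[Theorems~\ref{thm:equiv} and~\ref{thm:nohyp}]\label{thm:introA}
For an exact indecomposable braided $\cC$-module category $\cM$, the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $\cM$ is nondegenerate;
\item $\cM$ is factorizable;
\item $\cM$ is weakly factorizable;
\item $\cT_\cM\simeq\Vect$;
\item $\cC$ is nondegenerate;
\item $\cC$ is nondegenerate and $\cM\simeq\cC_\reg$ as braided module categories.
\end{enumerate}
For an arbitrary nonzero braided module category $\cM$, conditions \textup{(b)}, \textup{(d)}, \textup{(f)} remain equivalent, and they hold precisely when $\cM$ is exact and nondegenerate. \qed
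\end{theorem}

So no exact module category over a degenerate $\cC$ is nondegenerate. Our second result extends the theorem of Walton and Yadav to a statement that has content for all $\cC$ and $\cM$. Objects of $\cE_\cC(\cM)$ are viewed here as $L$-modules in $\cM$.

\begin{theorem}[Theorems~\ref{thm:dual} and~\ref{thm:relfact}]\label{thm:introB}
Let $\cM$ be an exact indecomposable braided $\cC$-module category. Then $\cT_\cM$ is a finite tensor category with
\[
\FP(\im\theta_\cM)\cdot\FP(\cT_\cM)=\FP(\cC),
\]
and $G_\cM$ induces an equivalence from $\cD_\cM\boxtimes_{\cT_\cM}\cM$ onto the full subcategory of $\cE_\cC(\cM)$ annihilated by $\ker\theta_\cM$. \qed
\end{theorem}

Both results are tied to a classification. Let $L_\cS\subseteq L$ be the coend of $\cS$, and let $\CF(\cS):=\Hom(\one,L_\cS)$ be its algebra of class functions. This algebra acts on each exact indecomposable $\cM$ through a character $\chi_\cM\colon\CF(\cS)\to\kk$.

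\begin{theorem}[Corollary~\ref{cor:class}]\label{thm:introC}
Every character of $\CF(\cS)$ is of the form $\chi_\cM$. Up to equivalence, the exact indecomposable braided $\cC$-module categories with character $\chi_\cM$ are in bijection with the exact indecomposable $\cT_\cM$-module categories. \qed
\end{theorem}

In characteristic zero, the characters are the conjugacy classes of a finite group $\Gamma$ attached to $\cS$, and Theorem~\ref{thm:char0} makes the picture explicit. It determines $\cZ_2(\cM)$, and it shows that the $S$-matrix of \cite{JFR24} is the character table of $\Gamma$, up to signs, whether or not $\cC$ is semisimple. This answers Question~5.17 of \cite{WY}. If $\cS$ is semisimple, then there are only finitely many exact indecomposable braided module categories. In the Hopf case, an $H$-simple quasitriangular comodule algebra is factorizable exactly when $H$ is [Corollary~\ref{cor:Hopf}].

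\smallskip

We now describe the closest earlier work. The implication (e)$\Rightarrow$(f) of Theorem~\ref{thm:introA} is due to Davydov and Nikshych for fusion categories \cite[Proposition~4.17]{DN21}. In general it is implicit in the cofactorizability theorem of \cite{BJSS21}, combined with \cite{BZBJ18}. Sugitani \cite{Sug26} recently described all quasitriangular comodule algebras over a factorizable Hopf algebra, and proved (a)$\Rightarrow$(e) for reflective algebras. For degenerate \emph{fusion} categories in characteristic zero, the components of the 2-category of braided module categories and the $S$-matrix were treated by Johnson-Freyd and Reutter \cite{JFR24}; see also \cite{Dec22}. Non-semisimple examples over the Sweedler algebra appear in \cite{MW25}. Section~\ref{sec:coend} is close in spirit to the relative invertibility theorems of Kinnear \cite{Kin24} and D\'ecoppet \cite{Dec25}, though it does not use them. Our main tools are the theorem of Coulembier, Stroi\'nski and Zorman on simple algebras \cite{CSZ25}, and the theory of commutative exact algebras in \cite{SY24,OU26,SY26a}. The idea of studying a module category through its algebra in the Drinfeld center comes from \cite{DMNO13,Shi20,SY26b}.

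\section{Preliminaries}

This section collects the results that we quote on tensor categories [\S\ref{ss:quoted}], and recalls braided module categories [\S\ref{ss:brmod}] and the morphism $\theta_\cM$ [\S\ref{ss:theta}]. We follow the conventions of \cite{EGNO15,WY}. Monoidal and module categories are taken to be strict, module functors are linear and right exact, and $F^\ra$ is the right adjoint of $F$. Tensor subcategories are full and closed under subquotients.

\subsection{Tensor functors and algebras}\label{ss:quoted}
For an algebra $A$ in a finite tensor category $\cA$, we write $\cA_A$ and ${}_A\cA$ for its categories of right and left modules. Every finite left $\cA$-module category has the form $\cA_A$, and module functors between such categories are given by bimodules \cite[\S\S7.10--7.11]{EGNO15}.

\begin{lemma}[{\cite[\S\S6.1--6.2]{EGNO15}, \cite[Proposition~6.1]{BN11}}]\label{lem:surj}
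Let $F\colon\cA\to\cA'$ be a surjective tensor functor between finite tensor categories, and put $A:=F^\ra(\one)$. Then $F$ preserves projective generators, $F^\ra$ is exact and faithful, and
\[
\FP(F^\ra X)=\FP(X)\,\FP(\cA)/\FP(\cA').
\]
Moreover, $F^\ra$ induces an equivalence $\cA'\simeq\cA_A$. If $\cA$ is braided and $F$ is central, then $A$ is commutative and simple, and this equivalence is monoidal for $\otimes_A$. \qed
\end{lemma}

\begin{theorem}[{\cite[Theorem~7.1]{CSZ25}}]\label{thm:CSZ}
For an algebra $A$ in a finite tensor category $\cA$, the following are equivalent: $\cA_A$ is exact; $A$ has no nonzero nilpotent ideal; $A$ is a finite product of simple algebras. \qed
\end{theorem}

Ideals are subbimodules. So a module category is exact (resp., exact and indecomposable) precisely when its identity functor is semisimple (resp., simple) in the category of module endofunctors.

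\begin{theorem}[{\cite[\S5]{SY24}, \cite[Proposition~5.6]{OU26}, \cite[Theorem~1.1, \S2, Corollary~4.2]{SY26a}}]\label{thm:SY}
Let $A$ be a simple commutative algebra in a braided finite tensor category $\cB$.
\begin{enumerate}[\upshape(a)]
\item We have $\Hom(\one,A)=\kk$, and every subalgebra of $A$ is simple.
\item The category $\cB_A$ is a finite tensor category of dimension $\FP(\cB)/\FP(A)$, in which a module $V$ has dimension $\FP(V)/\FP(A)$.
\item If $\cB$ is nondegenerate, then the category $\cB_A^\loc$ of local modules is a nondegenerate braided finite tensor category of dimension $\FP(\cB)/\FP(A)^2$. Also, $\cZ(\cB_A)\simeq\cB\boxtimes\overline{\cB_A^\loc}$, up to a mirror that depends on conventions. \qed
\end{enumerate}
\end{theorem}

\begin{lemma}[{\cite[\S4 and Lemma~5.7]{Shi19}}]\label{lem:Shi}
Let $\cA,\cA'$ be tensor subcategories of a braided finite tensor category $\cB$, and let $\cA\vee\cA'$ be the image of $\cA\boxtimes\cA'\to\cB$.
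\begin{enumerate}[\upshape(a)]
\item $\FP(\cA\vee\cA')\,\FP(\cA\cap\cA')=\FP(\cA)\,\FP(\cA')$.
\item If $\cB$ is nondegenerate, then the centralizer of $\cA$ has dimension $\FP(\cB)/\FP(\cA)$.
\item If $\Hom(\one,\int^{X\in\cA}X^*\otimes X)$ is one-dimensional, then $\cA\simeq\Vect$. \qed
\end{enumerate}
\end{lemma}

\subsection{Braided module categories}\label{ss:brmod}
A \emph{braiding} on a left $\cC$-module category $\cM$ is a natural automorphism $e_{X,M}$ of $X\act M$ such that
\begin{align}
e_{X\otimes Y,M}&=(\id_X\act e_{Y,M})(c_{Y,X}\act\id_M)(\id_Y\act e_{X,M})(c_{Y,X}^{-1}\act\id_M),\label{eq:B1}\\
e_{X,Y\act M}&=(c_{Y,X}\act\id_M)(\id_Y\act e_{X,M})(c_{X,Y}\act\id_M).\label{eq:B2}
\end{align}
For example, $\cC_\reg$ is $\cC$ with the double braiding. A module functor $F$, with constraint $s_{X,M}\colon F(X\act M)\to X\act F(M)$, is \emph{braided} if $e_{X,F(M)}\,s_{X,M}=s_{X,M}\,F(e_{X,M})$.

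\begin{definition}\label{def:T}
Let $\Br(\cM,\cN)$ be the full subcategory of braided functors in the category $\Fun_\cC(\cM,\cN)$ of module functors. Put $\cD_\cM:=\Fun_\cC(\cM,\cM)$ and $\cT_\cM:=\Br(\cM,\cM)$, with composition as the monoidal product. We call $\cT_\cM$ the \emph{braided dual} of $\cM$.
\end{definition}

\begin{lemma}\label{lem:T}
\begin{enumerate}[\upshape(a)]
\item Composites, direct sums, and pointwise subquotients of braided functors are braided. So are adjoints of braided functors, when they are right exact.
\item If $\cM$ is exact and indecomposable, then $\cT_\cM$ is a tensor subcategory of the finite tensor category $\cD_\cM$.
\item The braided endofunctors of $\cC_\reg$ are the functors $-\otimes W$ with $W\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) follows from the naturality of $e$ and $s$. The inverse of the constraint of $F^\ra$ is the composite
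\[
X\act F^\ra N\to F^\ra F(X\act F^\ra N)\xrightarrow{F^\ra(s)}F^\ra(X\act FF^\ra N)\to F^\ra(X\act N).
\]
Each arrow intertwines the automorphisms induced by $e$: the outer ones by naturality, and the middle one because $F$ is braided. Left adjoints are treated in the same way. Part (b) follows from (a), since module endofunctors of an exact module category are exact. For (c), the hexagon axioms show that $-\otimes W$ is braided exactly when $c_{W,X}c_{X,W}=\id$ for all $X$.
\end{proof}

\subsection{The morphism $\theta_\cM$}\label{ss:theta}
The coend $L$, with structure maps $\iota_X\colon X^*\otimes X\to L$, is an algebra with unit $\iota_\one$ and multiplication
\begin{equation}\label{eq:mult}
m(\iota_X\otimes\iota_Y)=\iota_{X\otimes Y}\,(c_{X^*,Y^*}\otimes\id_{X\otimes Y})(\id_{X^*}\otimes c_{X,Y^*}\otimes\id_Y).
\end{equation}
The coend $L_\cS$ of $\cS$ is a subalgebra of $L$ \cite[Lemma~4.9]{Shi17}.

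The \emph{reflective center} $\cE_\cC(\cN)$ of a module category $\cN$ consists of pairs $(N,e^N)$, where $e^N_X$ is a natural automorphism of $X\act N$ obeying \eqref{eq:B1}. The action of $\cC$ is defined by \eqref{eq:B2}, and the braiding at $(N,e^N)$ is $e^N$ \cite{LWY}. By \cite[Proposition~4.17]{WY}, the formula
\begin{equation}\label{eq:xi}
\xi_N\,(\iota_X\act\id_N)=(\ev_X\act\id_N)(\id_{X^*}\act e^N_X)
\end{equation}
identifies $\cE_\cC(\cN)$ with the category of left $L$-modules $(N,\xi_N)$ in $\cN$. In particular, each object $M$ of a braided module category $\cM$ has a natural $L$-action $\xi_M$. A module functor $F$ is braided if and only if
\begin{equation}\label{eq:brxi}
\xi_{F(M)}\,s_{L,M}=F(\xi_M)\qquad\text{for all }M.
\end{equation}
The functor $G_\cM$ sends $F\boxtimes M$ to $F(M)$, with the reflection $s_{X,M}F(e_{X,M})s_{X,M}^{-1}$.

Let $\rho\colon X\mapsto(X\act-)$ be the action functor from $\cC$ to the category of right exact endofunctors of $\cM$. Then $E_\cM=\rho^\ra(\id_\cM)$ \cite[Theorem~3.4]{Shi20}; denote the counit by $\varepsilon_M\colon E_\cM\act M\to M$. The algebra morphism $\theta_\cM\colon L\to E_\cM$ is determined by
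\[
\varepsilon_M\,(\theta_\cM\act\id_M)=\xi_M.
\]
This is the morphism of \cite[Definition~5.9]{WY}, by the computation in the proof of \cite[Theorem~5.12]{WY} with $F=\id$. Likewise, $\Omega_\cM$ is the map of \cite[Definition~5.14]{WY} after dualizing its source.

\section{The coend as an algebra in the Drinfeld center}\label{sec:coend}

In this section, we lift $L$ to the Drinfeld center [\S\ref{ss:lift}], and we show that the ideals of this lift are controlled by the symmetric center [\S\ref{ss:ideals}].

\subsection{The central lift}\label{ss:lift}
Put $\cZ:=\cZ(\cC)$, with half-braidings $\sigma^Z_Y\colon Z\otimes Y\to Y\otimes Z$ and forgetful functor $U$. Recall that $\cZ$ is nondegenerate of dimension $\FP(\cC)^2$, and that $U$ is surjective. The objects $X^+:=(X,c_{X,-})$ and $X^-:=(X,c_{-,X}^{-1})$ form tensor subcategories $\cC^\pm$ of $\cZ$, whose intersection is $\cS$. Consider the braided tensor functor
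\[
G\colon\overline{\cC}\boxtimes\cC\to\cZ,\qquad X\boxtimes Y\mapsto X^-\otimes Y^+.
\]
By Lemma~\ref{lem:Shi}(a), its image $\cZ_0$ has dimension $\FP(\cC)^2/\FP(\cS)$.

The functor $T:=UG$ is surjective and central, and $T(X\boxtimes Y)=X\otimes Y$. So $\mathbb{A}:=T^\ra(\one)$ is a commutative algebra of dimension $\FP(\cC)$. It is the canonical algebra $\int^X X^*\boxtimes X$, with counit $T(\mathbb A)\to\one$ given by the evaluations. Its multiplication is the unique one that makes this counit multiplicative, so it is induced by $c_{X^*,Y^*}\boxtimes\id_{X\otimes Y}$. Hence
\[
\textstyle\bL:=G(\mathbb A)=\int^{X}(X^*)^-\otimes X^+
\]
is a commutative algebra in $\cZ_0$, and $U(\bL)$ is $L$ with the multiplication \eqref{eq:mult}. In particular, $\FP(L)=\FP(\cC)$, and likewise $\FP(L_\cS)=\FP(\cS)$. Since $X^+=X^-$ for $X\in\cS$, the inclusion $L_\cS\subseteq\bL$ is a morphism in $\cZ$.

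\subsection{Ideals}\label{ss:ideals}
For $V\in\cZ$, let $V_+$ be the largest subobject of $V$ lying in $\cC^+$. The functor $V\mapsto V_+$ is right adjoint to the inclusion of $\cC^+$. So it is left exact, and $(X^+\otimes V)_+=X^+\otimes V_+$ by rigidity.

\begin{proposition}\label{prop:descent}
For every right $\bL$-module $V$ in $\cZ_0$, we have
\[
\FP(V)=\frac{\FP(\cC)}{\FP(\cS)}\,\FP(V_+).
\]
The functor $V\mapsto V_+$ is exact on such modules, and $\bL_+=L_\cS$.
\end{proposition}

\begin{proof}
View $G$ as a surjective functor onto $\cZ_0$. The object $G^\ra(V)$ is a right $\mathbb A$-module via the unit $\mathbb A\to G^\ra G(\mathbb A)$. By Lemma~\ref{lem:surj}, $G^\ra(V)\cong T^\ra(W)$ for some $W\in\cC$. Then, naturally in $Y\in\cC$,
\[
\Hom(Y^+,V)\cong\Hom(\one\boxtimes Y,G^\ra V)\cong\Hom(\one\boxtimes Y,T^\ra W)\cong\Hom(Y,W).
\]
Thus $V_+\cong W^+$. The dimension formula of Lemma~\ref{lem:surj}, applied to $G$ and to $T$, gives
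\[
\FP(\cS)\,\FP(V)=\FP(G^\ra V)=\FP(\cC)\,\FP(W).
\]
This is the first claim. So $\FP(V_+)$ is additive on short exact sequences of modules, which forces the left exact functor $(-)_+$ to be exact. Lastly, $L_\cS\subseteq\bL_+$, and both have dimension $\FP(\cS)$.
\end{proof}

From now on, an ideal of $\bL$ means an ideal in $\cZ$.

\begin{theorem}\label{thm:ideals}
\begin{enumerate}[\upshape(a)]
\item The maps $I\mapsto I_+$ and $J\mapsto J\bL$ are mutually inverse, order-preserving bijections between the ideals of $\bL$ and the ideals of $L_\cS$.
\item Sending $\fm$ to the map $\CF(\cS)\to\Hom(\one,L_\cS/\fm)=\kk$ is a bijection from the maximal ideals of $L_\cS$ to the characters of $\CF(\cS)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The ideal $J\bL$ is the image of the module map $J\otimes\bL\to\bL$. By Proposition~\ref{prop:descent}, $(J\bL)_+$ is the image of $J\otimes L_\cS\to L_\cS$, which is $J$. In the other direction, $I_+=I\cap L_\cS$ is an ideal of $L_\cS$, and $I_+\bL\subseteq I$. These two modules have the same image under $(-)_+$. So they have the same dimension and are equal.

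(b) Let $N$ be the largest nilpotent ideal of $L_\cS$. By Theorem~\ref{thm:CSZ}, $L_\cS/N$ is a finite product of simple algebras. So there are finitely many maximal ideals $\fm_1,\dots,\fm_r$, and their intersection is $N$. Take $n$ with $N^n=0$. As $L_\cS$ is commutative, the ideals $\fm_i^n$ are pairwise comaximal, and their intersection equals their product, which is zero. Hence $L_\cS\cong\prod_i L_\cS/\fm_i^n$. The algebra map $\Hom(\one,L_\cS/\fm_i^n)\to\Hom(\one,L_\cS/\fm_i)=\kk$ has nilpotent kernel. So $\CF(\cS)$ is a product of $r$ local algebras, with the stated characters.
\end{proof}

\begin{notation}
For a character $\chi$ of $\CF(\cS)$, let $\fm_\chi$ be the corresponding maximal ideal, and put
\[
K_\chi:=L_\cS/\fm_\chi,\qquad I_\chi:=\fm_\chi\bL,\qquad B_\chi:=\bL/I_\chi.
\]
The $I_\chi$ are the maximal ideals of $\bL$, so $K_\chi$ and $B_\chi$ are simple commutative algebras. By Proposition~\ref{prop:descent},
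\begin{equation}\label{eq:dimB}
(B_\chi)_+=K_\chi,\qquad\FP(B_\chi)=\FP(K_\chi)\,\FP(\cC)/\FP(\cS).
\end{equation}
\end{notation}

\section{Characters and braided duals}

Here we attach a character to each exact indecomposable braided module category and show that all characters occur [\S\ref{ss:char}]. We then compute the braided dual [\S\ref{ss:dual}].

\subsection{The character of a braided module category}\label{ss:char}
For a module category $\cM$, let $\Phi\colon\cZ\to\cD_\cM$ be the monoidal functor that sends $Z$ to $Z\act-$, with constraint $\sigma^Z_Y\act\id_M$. By \cite[\S3]{Shi20}, the adjunction $\rho\dashv\rho^\ra$ lifts to an adjunction $\Phi\dashv\Phi^\ra$. So $\bE_\cM:=\Phi^\ra(\id_\cM)$ is an algebra in $\cZ$ that lifts $E_\cM$.

If $\cM$ is exact and indecomposable, then Schauenburg's equivalence identifies $\Phi$ with the forgetful functor $\cZ(\cD_\cM)\to\cD_\cM$, up to mirroring the braiding; see \cite[\S7.16]{EGNO15} and \cite[\S3]{Shi20}. Also, $\FP(\cD_\cM)=\FP(\cC)$. By Lemma~\ref{lem:surj}, $\bE_\cM$ is then a simple commutative algebra of dimension $\FP(\cC)$, and $\Phi^\ra\colon\cD_\cM\to\cZ_{\bE_\cM}$ is a tensor equivalence.

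\begin{lemma}\label{lem:central}
For any braided module category $\cM$, we have
\begin{equation}\label{eq:central}
\xi_{Y\act M}=(\id_Y\act\xi_M)(\sigma^\bL_Y\act\id_M)\qquad(Y\in\cC,\ M\in\cM),
\end{equation}
and $\theta_\cM$ is a morphism of algebras $\bL\to\bE_\cM$ in $\cZ$.
\end{lemma}

\begin{proof}
Axiom \eqref{eq:B2} says that $e_{X,-}$ is a morphism $\Phi(X^+)\to\Phi(X^-)$ in $\cD_\cM$. So the right side of \eqref{eq:xi} is a composite
\[
\Phi\bigl((X^*)^-\otimes X^+\bigr)\to\Phi\bigl((X^*\otimes X)^-\bigr)\to\id_\cM
\]
of morphisms in $\cD_\cM$. Hence $\xi\colon\Phi(\bL)\to\id_\cM$ is a morphism in $\cD_\cM$. This is \eqref{eq:central}, and $\theta_\cM$ is the adjunct of $\xi$.
\end{proof}

\begin{definition}
A braided module category $\cN$ has \emph{type $\chi$} if $I_\chi\subseteq\ker\theta_\cN$, that is, if $\xi$ makes every object of $\cN$ a $B_\chi$-module.
\end{definition}

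For any module category $\cN$, let $\cE_\cC(\cN)_\chi\subseteq\cE_\cC(\cN)$ be the full subcategory of $L$-modules annihilated by $I_\chi$. Since $I_\chi$ is a subobject of $\bL$ in $\cZ$, this subcategory is closed under the action of $\cC$ by \eqref{eq:central}. It is a finite braided module category of type $\chi$.

\begin{proposition}\label{prop:char}
\begin{enumerate}[\upshape(a)]
\item If $\cM$ is an exact indecomposable braided module category, then $\ker\theta_\cM=I_\chi$ for a unique character $\chi=:\chi_\cM$. For $f\in\CF(\cS)$, we have $\Omega_\cM(f)=\chi_\cM(f)\,u_{E_\cM}$, where $u_{E_\cM}$ is the unit of $E_\cM$.
\item Every character of $\CF(\cS)$ arises in this way.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The image of $\theta_\cM$ is a subalgebra of $\bE_\cM$, so it is simple by Theorem~\ref{thm:SY}(a). Thus the kernel is a maximal ideal, and Theorem~\ref{thm:ideals} applies. The formula holds because $f-\chi(f)\iota_\one$ factors through $\fm_\chi$.

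(b) The category $\cE_\cC(\cC)_\chi$ is nonzero, as it contains $B_\chi$. Write it as $\cC_A$, and choose a maximal ideal $J$ of $A$. The full module subcategory $\cC_{A/J}$ inherits a braiding of type $\chi$. It is exact and indecomposable by Theorem~\ref{thm:CSZ}.
\end{proof}

Part (b) can also be derived from \cite[Theorem~5.13]{OU26}, which embeds any simple commutative algebra of $\cZ$ in some $\bE_\cM$.

\subsection{The braided dual}\label{ss:dual}

\begin{hypothesis}\label{hyp}
From here to the end of Section~\ref{sec:class}, $\cM$ is an exact indecomposable braided $\cC$-module category with character $\chi$. We drop the subscripts on $\cD_\cM$, $\cT_\cM$, $E_\cM$, $\bE_\cM$, $K_\chi$, $B_\chi$, and we identify $B$ with $\im\theta_\cM\subseteq\bE$.
\end{hypothesis}

The next proof uses the description of the subcategory attached to a subalgebra of a Lagrangian algebra; compare \cite[Theorem~4.10]{DMNO13} in the fusion case.

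\begin{theorem}\label{thm:dual}
Put $\cY:=\cZ_B^\loc$. The following statements hold.
\begin{enumerate}[\upshape(a)]
\item The functor $\Phi^\ra$ restricts to a tensor equivalence $\cT\simeq\cY_\bE$.
\item We have $\FP(\cT)=\FP(\cC)/\FP(B)=\FP(\cS)/\FP(K)$.
\item The center $\cZ(\cT)$ is equivalent to $\cY$, up to a mirror. It contains the symmetric category $\cS_K$ as a tensor subcategory that equals its own centralizer.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The objects of $\cY_\bE$ are the $\bE$-modules in $\cZ$ that are local over $B$. Take $(F,s)\in\cD$, put $V:=\Phi^\ra(F)$, and let $\varepsilon^F_M\colon V\act M\to F(M)$ be the counit. It is epic, because $\Phi^\ra$ is faithful. The right and left actions $r$ and $\ell$ of $\bE$ on $V$ have the adjuncts
\[
\widetilde r=\varepsilon^F_M(\id_V\act\varepsilon_M)=F(\varepsilon_M)\,\varepsilon^F_{E\act M},
\qquad
\widetilde\ell=\varepsilon_{F(M)}(\id_E\act\varepsilon^F_M)=\varepsilon^F_M\,\varepsilon_{V\act M}.
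\]
Since $\varepsilon$ is a morphism of module functors, $\varepsilon_{V\act M}=(\id_V\act\varepsilon_M)(\sigma^\bE_V\act\id_M)$. Hence $\ell=r\,\sigma^\bE_V$. So $V$ is local over $B$ if and only if $\ell\,\sigma^V_E$ and $r$ agree after precomposition with $\id_V\otimes\theta_\cM$.

Since $\varepsilon^F$ is also a morphism of module functors, the adjunct of $\ell\,\sigma^V_E$ is $\varepsilon_{F(M)}\,s_{E,M}\,\varepsilon^F_{E\act M}$. Locality over $B$ therefore reads
\[
\xi_{F(M)}\,s_{L,M}\,\varepsilon^F_{L\act M}=F(\xi_M)\,\varepsilon^F_{L\act M}\qquad\text{for all }M.
\]
Cancelling the epimorphism $\varepsilon^F_{L\act M}$ gives \eqref{eq:brxi}. So $V\in\cY_\bE$ exactly when $F\in\cT$.

(b) Put $d:=\FP(\cC)/\FP(B)$. By Theorem~\ref{thm:SY}, $\cY$ is nondegenerate of dimension $d^2$, and $\bE$ is a simple commutative algebra in $\cY$ of dimension $d$. So $\FP(\cY_\bE)=d$. The second equality is \eqref{eq:dimB}.

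(c) By Theorem~\ref{thm:SY}(c), $\cY_\bE^\loc$ has dimension $1$, and the first claim follows. Next, $\cS$ centralizes $\cZ_0$, which contains $B$. So $W\mapsto W\otimes_KB$ is a braided tensor functor $\cS_K\to\cY$. Applying the exact functor of Proposition~\ref{prop:descent} to the coequalizer that defines $W\otimes_KB$ gives $(W\otimes_KB)_+=W\otimes_KK=W$. Therefore
\[
\Hom_B(W'\otimes_KB,\,W\otimes_KB)=\Hom_K\bigl(W',(W\otimes_KB)_+\bigr)=\Hom_K(W',W),
\]
and $\cS_K$ embeds as a tensor subcategory of $\cY$. Its dimension is $d$ by (b). Its centralizer contains it, and has dimension $d$ by Lemma~\ref{lem:Shi}(b). So the two coincide.
\end{proof}

\section{Classification and relative factorizability}\label{sec:class}

We keep Hypothesis~\ref{hyp}. We first show that $\cM$ generates every braided module category of type $\chi$ [\S\ref{ss:gen}]. This gives the classification [\S\ref{ss:morita}], and then the relative factorization theorem [\S\ref{ss:relfact}].

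\subsection{Constructing braided functors}\label{ss:gen}

\begin{proposition}\label{prop:gen}
Let $\cN$ be a braided module category of type $\chi$, not necessarily exact. Then there is a braided module functor $F\colon\cM\to\cN$ whose right adjoint is exact and faithful.
\end{proposition}

\begin{proof}
Choose an injective cogenerator $M$ of $\cM$ and a projective generator $N$ of $\cN$. For $M'\in\cM$, the object $\iHom(M,M')$ is a right $E$-module by precomposition with $\varepsilon_M$, and hence a right $B$-module. The object $N$ is a left $B$-module via $\xi_N$. Define
\[
F(M'):=\iHom(M,M')\act_BN,
\]
the coequalizer of the two actions of $B$ on $\iHom(M,M')\act N$. As $\cM$ is exact, $\iHom(M,-)$ is an exact module functor. So $(F,s)$ is a right exact module functor, with $s$ induced by $\iHom(M,X\act M')\cong X\otimes\iHom(M,M')$.

\smallskip
\emph{The functor $F$ is braided.} Put $W:=\iHom(M,M')$, with evaluation $\ev\colon W\act M\to M'$. Let $r\colon W\otimes L\to W$ be the right action, whose adjunct is $\ev\,(\id_W\act\xi_M)$. Let $\ell\colon L\otimes W\to W$ be the map induced by $\xi_{M'}$. By the naturality of $\xi$ and \eqref{eq:central}, the adjunct of $\ell$ is
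\[
\xi_{M'}(\id_L\act\ev)=\ev\circ\xi_{W\act M}=\ev\,(\id_W\act\xi_M)(\sigma^\bL_W\act\id_M).
\]
Thus $\ell=r\,\sigma^\bL_W$. Let $q\colon W\act N\to F(M')$ be the projection. Using \eqref{eq:central} in $\cN$, we get
\begin{align*}
\xi_{F(M')}(\id_L\act q)&=q\,\xi_{W\act N}=q\,(\id_W\act\xi_N)(\sigma^\bL_W\act\id_N)\\
&=q\,(r\sigma^\bL_W\act\id_N)=q\,(\ell\act\id_N)=F(\xi_{M'})\,s_{L,M'}^{-1}\,(\id_L\act q).
\end{align*}
Since $\id_L\act q$ is epic, \eqref{eq:brxi} holds.

\smallskip
\emph{The right adjoint is exact and faithful.} Let $P$ be a projective generator of $\cM$. It suffices to show that $F(P)$ is a projective generator of $\cN$, since $\Hom(P,F^\ra(-))\cong\Hom(F(P),-)$. Write $V\sim V'$ if each of $V,V'$ is a summand of a finite sum of copies of the other.

The functor $H:=\Hom_\cM(-,M)^*\otimes_\kk P$ is a projective generator of the category of right exact endofunctors of $\cM$. Indeed, if $\cM$ is the module category of a $\kk$-algebra $\Lambda$, then $H\sim\Lambda\otimes_\kk\Lambda$ as bimodules. By \cite[Proposition~4.12]{WY}, $\rho^\ra$ is an equivalence from this category of endofunctors to $\cC_E$. The Yoneda lemma gives $\Nat(H',H)\cong\Hom(H'(M),P)$, naturally in $H'$. So $\rho^\ra(H)\cong\iHom(M,P)$ as right $E$-modules, and $\iHom(M,P)$ is a projective generator of $\cC_E$.

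Now let $Q$ be a projective generator of $\cZ$. By Lemma~\ref{lem:surj}, $Q$ is also a projective generator of $\cC$, so $\iHom(M,P)\sim Q\otimes E$ in $\cC_E$. In the finite tensor category $\cZ_B$, the object $Q\otimes B$ is a projective generator. So is its product $(Q\otimes B)\otimes_B\bE=Q\otimes\bE$ with the nonzero object $\bE$. Forgetting half-braidings, we obtain $\iHom(M,P)\sim Q\otimes B$ in $\cC_B$. Hence
\[
F(P)\sim(Q\otimes B)\act_BN\cong Q\act N.
\]
The object $Q\act N$ is projective, because $Q\act-$ has an exact right adjoint, and it maps onto $N$. So it is a projective generator of $\cN$.
\end{proof}

\subsection{The classification}\label{ss:morita}

\begin{theorem}\label{thm:morita}
The assignment $\cN\mapsto\Br(\cM,\cN)$ is a biequivalence from the 2-category of finite braided $\cC$-module categories of type $\chi$ to the 2-category of finite right $\cT$-module categories. Moreover:
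\begin{enumerate}[\upshape(a)]
\item evaluation induces an equivalence $\Br(\cM,\cN)\boxtimes_\cT\cM\simeq\cN$;
\item $\cN$ is exact (resp., exact and indecomposable) if and only if $\Br(\cM,\cN)$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
An algebra $R$ in $\cT$ is an exact monad on $\cM$ that is compatible with the $\cC$-action. So its category of modules ${}_R\cM$ is a finite $\cC$-module category. Since $R$ is braided, $e_{X,M}$ is $R$-linear for every $R$-module $M$. Thus ${}_R\cM$ is braided of type $\chi$, and the free functor $F_R\colon\cM\to{}_R\cM$ and the forgetful functor $U_R$ are braided.

Every $\cN$ of type $\chi$ has this form. To see this, take $F$ as in Proposition~\ref{prop:gen}. Then $F^\ra$ is monadic, and it is braided by Lemma~\ref{lem:T}(a). So $R:=F^\ra F$ is an algebra in $\cT$, and the comparison functor $\cN\to{}_R\cM$ is an equivalence of module categories. It is braided, because its composite with the faithful braided functor $U_R$ is $F^\ra$.

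Next, take algebras $R,R'$ in $\cT$. Every $R$-module is a reflexive coequalizer of free ones. So, by the usual Eilenberg--Watts argument, $H\mapsto W:=U_{R'}HF_R$ is an equivalence
\begin{equation}\label{eq:EW}
\Fun_\cC({}_R\cM,{}_{R'}\cM)\simeq{}_{R'}\cD_R,
\end{equation}
with inverse $W\mapsto W\otimes_R-$. If $H$ is braided, then so is $W$. If $W$ is braided, then so is the pointwise quotient $U_{R'}H$ of $WU_R$, and hence so is $H$. Thus \eqref{eq:EW} restricts to $\Br({}_R\cM,{}_{R'}\cM)\simeq{}_{R'}\cT_R$.

In particular, $\Br(\cM,{}_R\cM)\simeq{}_R\cT$, and postcomposition with $H$ becomes $W\otimes_R-\colon{}_R\cT\to{}_{R'}\cT$. Every finite right $\cT$-module category has the form ${}_R\cT$, and the module functors ${}_R\cT\to{}_{R'}\cT$ form the category ${}_{R'}\cT_R$. This proves the biequivalence.

Part (a) is now the equivalence ${}_R\cT\boxtimes_\cT\cM\simeq{}_R\cM$ of \cite[Theorem~3.3]{DSPS19}. For (b), the identity functors of ${}_R\cM$ and ${}_R\cT$ correspond to $R\in{}_R\cD_R$ and $R\in{}_R\cT_R$, respectively. These have the same subobjects by Lemma~\ref{lem:T}(b). So the criterion stated after Theorem~\ref{thm:CSZ} applies to both or to neither.
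\end{proof}

\begin{corollary}\label{cor:class}
For each character $\psi$ of $\CF(\cS)$, choose an exact indecomposable braided module category $\cM_\psi$ with character $\psi$. Up to equivalence, the exact indecomposable braided $\cC$-module categories are in bijection with the pairs $(\psi,\mathcal P)$, where $\mathcal P$ is an exact indecomposable right $\cT_{\cM_\psi}$-module category. Two of them are related by a nonzero braided functor if and only if they have the same character.
\end{corollary}

\begin{proof}
The bijection follows from Proposition~\ref{prop:char} and Theorem~\ref{thm:morita}. By \eqref{eq:brxi}, a nonzero braided functor matches the scalars by which $\CF(\cS)$ acts on its source and target. The converse is Proposition~\ref{prop:gen}.
\end{proof}

\begin{remark}\label{rem:reduced}
Suppose that $L_\cS$ has no nonzero nilpotent ideal, as happens when $\cS$ is the representation category of a finite group. Then $L_\cS=\prod_\psi K_\psi$. By \eqref{eq:central}, the corresponding idempotents split any braided module category into summands of the various types. So in this case Theorem~\ref{thm:morita} describes all finite braided module categories, exact or not. For general $\cS$, the non-exact ones on which a nilpotent ideal of $L_\cS$ acts nontrivially are not classified here.
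\end{remark}

\subsection{Relative factorizability}\label{ss:relfact}

\begin{theorem}\label{thm:relfact}
The functor $G_\cM$ is $\cT$-balanced, and it induces an equivalence
\[
\cD\boxtimes_\cT\cM\;\simeq\;\cE_\cC(\cM)_\chi.
\]
\end{theorem}

\begin{proof}
Put $\cN:=\cE_\cC(\cM)_\chi$. For $F\in\cD$, the functor $\widehat F:=G_\cM(F\boxtimes-)$ is a braided module functor $\cM\to\cE_\cC(\cM)$ \cite[Proposition~5.6]{WY}. The action of $L$ on $\widehat F(M)$ is $F(\xi_M)s_{L,M}^{-1}$, so $\widehat F$ takes values in $\cN$.

Conversely, take $H\in\Br(\cM,\cN)$, and let $F\in\cD$ be its composite with the forgetful functor. The braiding of $\cN$ at an object is the reflection of that object. So the condition that $H$ be braided says that $H=\widehat F$. Every morphism $F\to F'$ in $\cD$ commutes with these reflections. Hence composition with the forgetful functor is an equivalence $\Br(\cM,\cN)\simeq\cD$ of right $\cT$-module categories. It turns evaluation into $G_\cM$, and the result follows from Theorem~\ref{thm:morita}(a).
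\end{proof}

\section{Nondegenerate module categories}

We now prove Shimizu's Theorem for module categories [\S\ref{ss:equiv}], and we examine which of its hypotheses are needed [\S\ref{ss:hyp}].

\subsection{Equivalence of the nondegeneracy conditions}\label{ss:equiv}

\begin{theorem}\label{thm:equiv}
For an exact indecomposable braided $\cC$-module category $\cM$, conditions \textup{(a)--(f)} of Theorem~\ref{thm:introA} are equivalent. They hold as soon as $\Omega_\cM$ is injective.
\end{theorem}

\begin{proof}
(a)$\Leftrightarrow$(d). Both $L$ and $E_\cM$ have dimension $\FP(\cC)$. So $\theta_\cM$ is invertible exactly when its image has that dimension. By Theorem~\ref{thm:dual}(b), this means that $\FP(\cT_\cM)=1$.

(a)$\Leftrightarrow$(b). This is \cite[Theorem~5.12]{WY}; we derive it again from Theorem~\ref{thm:relfact}. If (a) holds, then $I_\chi=0$ and $\cT_\cM\simeq\Vect$, so $G_\cM$ is an equivalence. If (b) holds, then $I_\chi$ annihilates each free module $L\act M$. So $I_\chi\act M=0$, whence $I_\chi=0$, and $\theta_\cM$ is invertible by dimension.

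(a)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(e). We adapt the argument of \cite[\S5]{Shi19}, and use only that $\Omega_\cM$ is injective. By Proposition~\ref{prop:char}(a), $\Omega_\cM$ maps $\CF(\cS)$ to a line. So $\CF(\cS)$ is one-dimensional, and $\cS\simeq\Vect$ by Lemma~\ref{lem:Shi}(c).

(e)$\Rightarrow$(f). Here $\CF(\cS)=\kk$ has a single character, and $\cT_{\cC_\reg}\simeq\Vect$ by Lemma~\ref{lem:T}(c). By Corollary~\ref{cor:class}, $\cC_\reg$ is the only exact indecomposable braided module category.

(f)$\Rightarrow$(d) is Lemma~\ref{lem:T}(c).
\end{proof}

\subsection{On the hypotheses}\label{ss:hyp}

\begin{theorem}\label{thm:nohyp}
For any nonzero finite braided $\cC$-module category $\cM$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\cM$ is factorizable;
\item $\cT_\cM\simeq\Vect$;
\item $\cM$ is exact and nondegenerate;
\item $\cC$ is nondegenerate and $\cM\simeq\cC_\reg$.
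\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:equiv}, it suffices to show that each condition makes $\cM$ exact and indecomposable. This is clear for (iv). Write $\cM=\cC_A$, so that $\cD_\cM$ is the category of $A$-bimodules.

Assume (i). Then the functor $\cD_\cM\boxtimes\cM\to\cM$, $W\boxtimes M\mapsto M\otimes_AW$, is exact and faithful. Let $J\neq A$ be an ideal, and take $M:=A/J$. By exactness, the map $M\otimes_AJ\to M\otimes_AA$ is monic. It is also zero, so $M\otimes_AJ=0$. By faithfulness, $J=0$. Thus $A$ is simple, and Theorem~\ref{thm:CSZ} applies.

Assume (ii). The identity functor is nonzero and has a commutative endomorphism algebra, so it is the simple object of $\cT_\cM$. Every quotient of it in $\cD_\cM$ is braided by Lemma~\ref{lem:T}(a). So it is simple in $\cD_\cM$, and again $A$ is simple.

Assume (iii), and write $\cM$ as a sum of $n$ exact indecomposable module categories $\cM_i$. Then $L\cong E_\cM\cong\bigoplus_iE_{\cM_i}$ has dimension $n\FP(\cC)$. So $n=1$.
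\end{proof}

The remaining conditions of Theorem~\ref{thm:introA} do need the hypotheses on $\cM$, and (d) cannot be replaced by the triviality of $\cZ_2(\cM)$.

\begin{example}\label{ex:sharp}
\begin{enumerate}[(1)]
\item Take $\cC=\Vect$, and let $\cM$ be the module category of the algebra of upper triangular $2\times2$ matrices, with $e=\id$. Then $E_\cM$ is the center $\kk$ of this algebra. So $\cM$ is indecomposable and nondegenerate. It is not exact, so it is not factorizable.
\item Let $\cC$ be the category of $\mathbb Z/n$-graded spaces with the trivial braiding, for $n>1$. Let it act through $\Vect$ on the category $\cM$ of modules over the group algebra $\Lambda$ of a cyclic group $\langle z\rangle$ of order $n$. For the simple object $X_i$ of degree $i$, let $e_{X_i,M}$ be the action of $z^i$. Then $\Omega_\cM$ is an isomorphism $\kk[\mathbb Z/n]\to\Lambda$, while $E_\cM\cong\bigoplus_iX_i\otimes\Lambda$ has dimension $n^2$. So $\cM$ is weakly factorizable and degenerate. It is exact if $n\neq0$ in $\kk$, and indecomposable if $n=\operatorname{char}\kk$.
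\item Take $\cC=\Rep(\mathbb Z/2)$ and $\cM=\Vect$, and let $e_{X,M}$ be the action of the generator on $X$. Then $\cM$ is exact and indecomposable, and $\cZ_2(\cM)\simeq\Vect$. But $\Omega_\cM\colon\kk^2\to\kk$ is not injective.
\end{enumerate}
\end{example}

\section{Characteristic zero and the Hopf case}

In this last section, we spell out the results above in characteristic zero [\S\ref{ss:char0}] and for comodule algebras [\S\ref{ss:Hopf}].

\subsection{Conjugacy classes and the $S$-matrix}\label{ss:char0}
Assume that $\operatorname{char}\kk=0$. By Deligne's theorem \cite{Del02}, \cite[\S9.11]{EGNO15}, we have $\cS\simeq\Rep(V\rtimes\Gamma,u)$. Here $\Gamma$ is a finite group, $V$ is a representation of $\Gamma$ viewed as an odd supergroup, and $u\in\Gamma$ is a central element with $u^2=1$ that acts on $V$ by $-1$. The objects of $\cS$ are the super-representations on which $u$ acts by parity. Its simple objects are the irreducible representations of $\Gamma$.

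The algebra $L_\cS$ is $\cO(V\rtimes\Gamma)$ with the conjugation action, and $\iota_X$ is given by matrix coefficients \cite[\S8]{Del90}. Restriction from $\CF(\cS)$ to the class functions on $\Gamma$ is surjective with nilpotent kernel. So the characters of $\CF(\cS)$ are the evaluations $\chi_g$ at $g\in\Gamma$, taken up to conjugacy. Every maximal ideal of $L_\cS$ vanishes at some point of $\Gamma$. It follows that $\fm_{\chi_g}$ is the largest invariant ideal that vanishes at $g$, that is, the ideal of the orbit of $g$. We say that $\cM$ has \emph{class $g$} if $\chi_\cM=\chi_g$.

For a simple object $X\in\cS$, put $\mathrm{ch}(X):=\iota_X\,c_{X,X^*}\,\coev_X\in\CF(\cS)$ and
\[
S_{\cM,X}:=\chi_\cM(\mathrm{ch}(X)).
\]
By \eqref{eq:xi}, this is the scalar by which the partial trace of $e_{X,M}$ over $X$ acts on any $M\in\cM$. We take one row for each set of exact indecomposable braided module categories that are related by nonzero braided functors. For fusion $\cC$, this is the $S$-matrix of \cite[proof of Theorem~2.57]{JFR24}, up to normalization.

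\begin{theorem}\label{thm:char0}
Let $\cM$ be an exact indecomposable braided $\cC$-module category of class $g$, and let $C$ be the centralizer of $g$ in $\Gamma$.
\begin{enumerate}[\upshape(a)]
\item We have $\FP(\cT_\cM)=|C|\cdot2^{\dim V^g}$.
\item The category $\cZ_2(\cM)$ consists of the objects of $\cS$ on which $g$ acts trivially. It is trivial if and only if the conjugates of $g$ generate $\Gamma$.
\item The matrix $S$ is the character table of $\Gamma$, up to a sign for each simple object. In particular, it is square and invertible. It has size $1\times1$ if and only if $\cM$ is weakly factorizable.
\item If $V=0$, then $\cT_\cM$ is a fusion category, and $\cC$ has only finitely many exact indecomposable braided module categories.
\item If $V=0$ and $u=1$, then $\cT_\cM$ is Morita equivalent to $\Vect_C^{\omega}$ for some $3$-cocycle $\omega$ on $C$.
\end{enumerate}
\end{theorem}

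\begin{proof}
(a) The orbit of $g$ is the disjoint union of the subschemes $((1-h)V)\,h$, for $h$ conjugate to $g$. So $\FP(K_{\chi_g})=[\Gamma:C]\,2^{\dim V-\dim V^g}$. Since $\FP(\cS)=|\Gamma|\,2^{\dim V}$, the claim follows from Theorem~\ref{thm:dual}(b).

(b) If $e_{X,-}=\id$, then \eqref{eq:B2} gives $c_{Y,X}c_{X,Y}\act\id_M=\id$. So $X\in\cS$, as $-\act M$ is faithful for $M\ne0$. For $X\in\cS$, formula \eqref{eq:xi} shows that $e_{X,-}=\id$ exactly when the image of $\iota_X-\iota_\one\ev_X$ lies in $\fm_{\chi_g}$. This image is an invariant subspace. So it lies in $\fm_{\chi_g}$ exactly when it vanishes at $g$, that is, when $g$ acts trivially on $X$.

Suppose that the conjugates of $g$ generate $\Gamma$. Then $\Gamma$ acts trivially on such an $X$. In particular $X$ is even, so $V$ acts trivially too. Otherwise, the quotient of $\Gamma$ by the normal closure of $g$ has a nontrivial irreducible representation, and this lies in $\cZ_2(\cM)$.

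(c) By Corollary~\ref{cor:class}, the rows are indexed by the conjugacy classes of $\Gamma$. The function $\mathrm{ch}(X)$ is the supercharacter of $X$. So $S_{\cM,X}=\pm\operatorname{tr}_X(g)$, with the sign given by the parity of $X$. If $\Gamma$ is trivial, then $u=1$ and $V=0$. So $S$ has size $1\times1$ exactly when $\cS\simeq\Vect$, and Theorem~\ref{thm:equiv} applies.

(d) Here $K_{\chi_g}=\cO(\Gamma/C)$. By Theorem~\ref{thm:dual}(c), $\cY\simeq\cZ(\cT_\cM)$ contains the fusion category $\cS':=\Rep(C,u)$, which equals its own centralizer. View $\cY$ as a braided $\cS'$-module category via the double braiding. The coend of $\cS'$ is $\cO(C)$, and its idempotent $\delta_1$ gives an idempotent natural endomorphism $p$ of $\id_\cY$ with $p_\one=\id$.

Let $P$ be the projective cover of $\one$ in $\cY$. Since $P$ is indecomposable and maps onto $\one$, we have $p_P=\id$. So $\cO(C)$ acts on $P$ through evaluation at $1$, which means that $P$ centralizes $\cS'$. Thus $P\in\cS'$, and so $P=\one$. Hence $\cY$ is semisimple, and so is its surjective image $\cT_\cM$. A fusion category has finitely many indecomposable module categories \cite[\S9.1]{EGNO15}. Now apply Corollary~\ref{cor:class}.

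(e) The nondegenerate fusion category $\cZ(\cT_\cM)$ contains $\Rep(C)$ as a Lagrangian subcategory. So it is equivalent to some $\cZ(\Vect_C^\omega)$ \cite[Theorem~4.64]{DGNO10}. Fusion categories with braided equivalent centers are Morita equivalent \cite[Theorem~3.1]{ENO11}.
\end{proof}

Thus the row of $S$ attached to $\cM$ is the restriction of $\Omega_\cM$ to the span of the transparent characters. The invertibility of $S$ is a property of all braided module categories taken together, and it always holds, whereas weak factorizability says that there is only one row. Part (b) shows that the converse of \cite[Theorem~5.21]{WY} fails over $\cC$ precisely when $\Gamma$ is nontrivial and is generated by one conjugacy class.

\subsection{Factorizable comodule algebras}\label{ss:Hopf}
Let $\kk$ again have any characteristic, and let $(H,R)$ be a finite-dimensional quasitriangular Hopf algebra. Let $(A,K_A)$ be a finite-dimensional quasitriangular left $H$-comodule algebra whose category of modules is exact and indecomposable over $H\text{-}\mathsf{mod}$. For instance, $A$ may be any $H$-simple one. By \cite[Theorem~6.19]{WY}, $(A,K_A)$ is factorizable in the sense of \cite[Definition~6.15]{WY} exactly when $A\text{-}\mathsf{mod}$ is nondegenerate. Theorem~\ref{thm:equiv} now gives the following result.

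\begin{corollary}\label{cor:Hopf}
The comodule algebra $(A,K_A)$ is factorizable if and only if $(H,R)$ is factorizable. In this case, $A\text{-}\mathsf{mod}\simeq H\text{-}\mathsf{mod}$ as braided module categories. \qed
\end{corollary}

The case of factorizable $H$ also follows from Sugitani's structure theorem \cite{Sug26}. The ``only if'' direction was proved there when $A$ is a reflective algebra.

\begin{thebibliography}{DMNO13}

\bibitem[BJSS21]{BJSS21} A.~Brochier, D.~Jordan, P.~Safronov, and N.~Snyder, \emph{Invertible braided tensor categories}, Algebr. Geom. Topol. \textbf{21} (2021).

\bibitem[BN11]{BN11} A.~Brugui\`eres and S.~Natale, \emph{Exact sequences of tensor categories}, Int. Math. Res. Not. (2011).

\bibitem[Bro13]{Bro13} A.~Brochier, \emph{Cyclotomic associators and finite type invariants for tangles in the solid torus}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem[BZBJ18]{BZBJ18} D.~Ben-Zvi, A.~Brochier, and D.~Jordan, \emph{Quantum character varieties and braided module categories}, Selecta Math. \textbf{24} (2018).

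\bibitem[CSZ25]{CSZ25} K.~Coulembier, M.~Stroi\'nski, and T.~Zorman, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.

\bibitem[D\'ec22]{Dec22} T.~D.~D\'ecoppet, \emph{Drinfeld centers and Morita equivalence classes of fusion 2-categories}, arXiv:2211.04917.

\bibitem[D\'ec25]{Dec25} T.~D.~D\'ecoppet, \emph{Relative invertibility and full dualizability of finite braided tensor categories}, arXiv:2506.16241.

\bibitem[Del90]{Del90} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, Vol.~II, Birkh\"auser, 1990.

\bibitem[Del02]{Del02} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002).

\bibitem[DGNO10]{DGNO10} V.~Drinfeld, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{On braided fusion categories I}, Selecta Math. \textbf{16} (2010).

\bibitem[DMNO13]{DMNO13} A.~Davydov, M.~M\"uger, D.~Nikshych, and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. \textbf{677} (2013).

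\bibitem[DN21]{DN21} A.~Davydov and D.~Nikshych, \emph{Braided Picard groups and graded extensions of braided tensor categories}, Selecta Math. \textbf{27} (2021).

\bibitem[DSPS19]{DSPS19} C.~L.~Douglas, C.~Schommer-Pries, and N.~Snyder, \emph{The balanced tensor product of module categories}, Kyoto J. Math. \textbf{59} (2019).

\bibitem[EGNO15]{EGNO15} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[ENO11]{ENO11} P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. \textbf{226} (2011).

\bibitem[Enr07]{Enr07} B.~Enriquez, \emph{Quasi-reflection algebras and cyclotomic associators}, Selecta Math. \textbf{13} (2007).

\bibitem[JFR24]{JFR24} T.~Johnson-Freyd and D.~Reutter, \emph{Minimal nondegenerate extensions}, J. Amer. Math. Soc. \textbf{37} (2024).

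\bibitem[Kin24]{Kin24} P.~Kinnear, \emph{Non-semisimple Crane--Yetter theory varying over the character stack}, arXiv:2404.19667.

\bibitem[Kol20]{Kol20} S.~Kolb, \emph{Braided module categories via quantum symmetric pairs}, Proc. Lond. Math. Soc. \textbf{121} (2020).

\bibitem[LWY23]{LWY} R.~Laugwitz, C.~Walton, and M.~Yakimov, \emph{Reflective centers of module categories and quantum K-matrices}, arXiv:2307.14764.

\bibitem[MW25]{MW25} M.~M\"uller and C.~Walton, \emph{Morita invariants of quasitriangular coideal subalgebras}, arXiv:2508.19845.

\bibitem[OU26]{OU26} V.~Ostrik and A.~Utiralova, \emph{A non-semisimple Witt class}, arXiv:2602.10519.

\bibitem[Shi17]{Shi17} K.~Shimizu, \emph{The monoidal center and the character algebra}, J. Pure Appl. Algebra \textbf{221} (2017).

\bibitem[Shi19]{Shi19} K.~Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. \textbf{355} (2019).

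\bibitem[Shi20]{Shi20} K.~Shimizu, \emph{Further results on the structure of (co)ends in finite abelian categories}, Appl. Categ. Structures \textbf{28} (2020).

\bibitem[Sug26]{Sug26} R.~Sugitani, \emph{Reflective algebras over factorizable Hopf algebras}, arXiv:2611.04326.

\bibitem[SY24]{SY24} K.~Shimizu and H.~Yadav, \emph{Commutative exact algebras and modular tensor categories}, arXiv:2408.04314.

\bibitem[SY26a]{SY26a} K.~Shimizu and H.~Yadav, \emph{Transparent subalgebras and local module categories}, arXiv:2608.19153.

\bibitem[SY26b]{SY26b} K.~Shimizu and H.~Yadav, \emph{Lagrangian algebras and Brauer--Picard groupoids of finite tensor categories}, arXiv:2611.40776.

\bibitem[WY24]{WY} C.~Walton and H.~Yadav, \emph{Nondegenerate module categories}, arXiv:2411.18453.

\end{thebibliography}

\end{document}
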